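\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Position and width of KPP fronts in random environments:\\ Nonlocal pulling by rare patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Fisher-KPP equation on the line among Poissonian obstacles. The known fluctuation results for random KPP fronts assume that the spreading speed exceeds a critical velocity. We treat the opposite regime, in which the front is pulled by rare favorable patches whose principal eigenvalues act as flux limiters. We show that the front is located at $vt-(K+o(1))t/(\log t)^2$, and that it fluctuates on the scale $t/(\log t)^3$ with an explicit limit process. Almost surely, its width divided by $t\log\log t/(\log t)^3$ has upper limit $2K$. This answers in the negative a question of \v Cern\'y, Drewitz and Schmitz, who asked whether the width is $O(\log t)$. Under the velocity condition, we deduce from known estimates that the answer is positive.
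\end{abstract}

\tableofcontents

\section{Introduction}

We study the Fisher-KPP equation with a random growth rate,
\begin{equation}\label{eq:kpp}
\begin{cases}
u_t-u_{xx}=(1-V(x))F(u)&\text{for }(t,x)\in(0,\infty)\times\R,\\
u(0,x)=\chi_{\{x\le0\}}&\text{for }x\in\R.
\end{cases}
\end{equation}
Here $F$ is Lipschitz, positive on $(0,1)$, and satisfies $F(1)=0$ and $s-C_Fs^2\le F(s)\le s$. The habitat is degraded near the points of a Poisson process $\Pi$ of intensity $\nu$:
\[
V(x)=\max_{p\in\Pi}W(x-p),
\]
where $W\ge0$ is Lipschitz, is supported in $[-a,a]$, and has maximum $w=W(0)\in(0,1)$. Thus the growth rate is stationary, lies in $[1-w,1]$, and has a finite range of dependence. For fixed $\ep\in(0,\frac12)$, the two ends of the transition zone are
\[
X^-(t)=\inf\{x\ge0:u(t,x)\le1-\ep\},\qquad X^+(t)=\sup\{x:u(t,x)\ge\ep\}.
\]
We call $X^+-X^-$ the width of the front.

G\"artner and Freidlin \cite{GF} proved that fronts in stationary ergodic media have a deterministic speed $v_0$. Nolen \cite{Nolen} obtained Gaussian fluctuations for certain initial data adapted to the medium. For Heaviside data, Drewitz and Schmitz \cite{DS} proved an invariance principle on the scale $\sqrt t$, following the work of \v Cern\'y and Drewitz \cite{CD} on branching random walks. Both \cite{CD} and \cite{DS} assume the \emph{velocity condition} $v_0>v_c$, where $v_c$ is the lowest velocity that can be produced by an exponential tilt of the underlying diffusion. This condition fails for some media \cite{DS}. To our knowledge, the correction to $v_0t$ has not been determined in that case.

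A second question concerns the width. Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ} discovered that one sufficiently favorable patch can rule out fronts of bounded width. Zlato\v s \cite{Z} constructed such fronts whenever the top of the linearized spectrum is less than twice the infimum of the growth rate. \v Cern\'y, Drewitz and Schmitz \cite{CDS} found stationary mixing media in which the width is at least of order $\log t$ along a sequence of times. They asked \cite[Open Question (ii)]{CDS} whether
\begin{equation}\label{eq:question}
X^+(t)-X^-(t)\le C\log t\qquad\text{for all large }t.
\end{equation}
More recently, unbounded widths were found in almost periodic media by Liang, Xu, Zhou and Zhou \cite{LXZZ}, and sublinear power-law growth in heterogeneous media was obtained by Drewitz, Hanigk and Hartung \cite{DHH}.

Our starting point is an idea of Lam, Nadin and Yu \cite{LNY} on shifting environments. They showed that a localized patch, although invisible on the hyperbolic scale, enters the limiting Hamilton-Jacobi equation through one number. This number is its principal eigenvalue, which acts as a flux limiter in the sense of Imbert and Monneau \cite{IM}. A patch far ahead of the front can then determine its speed, a mechanism known as nonlocal pulling \cite{HS,GL}. We apply this idea to the long gaps between obstacles. Each gap is a junction with its own flux limiter, and the front is governed by the largest limiters. Since these differ only by $O((\log t)^{-3})$, we replace the passage to a viscosity limit by quantitative comparison arguments. The strategy of travelling to a large clearing and waiting there, and the resulting order $t/(\log t)^2$, are familiar from Sznitman's work on the linear problem \cite{Sz}.

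Our main contribution is to determine the position, the fluctuations and the maximal width of the front when $v_0<v_c$. In this regime the invariance principle fails, and so does \eqref{eq:question}: along a sequence of times the width exceeds $t^\alpha$ for every $\alpha<1$. We also show that \eqref{eq:question} holds when $v_0>v_c$. The borderline case $v_0=v_c$ is not treated.

\subsection*{Organization of the paper}
Section \ref{sec:results} introduces the flux limiters and states the results. The central one is Theorem \ref{thm:1}, which expresses the arrival time of the front through principal eigenvalues. In Section \ref{sec:app} we assume Theorem \ref{thm:1} and derive the explicit asymptotics of Theorems \ref{thm:2} and \ref{thm:3}. Section \ref{sec:aux} contains the estimates on the eigenvalue problem and on the environment, and is independent of Section \ref{sec:app}. Theorem \ref{thm:1} is proved in Section \ref{sec:proof}. The appendices contain the limit law of the principal eigenvalue and the proof of \eqref{eq:question} under the velocity condition.

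\section{Preliminaries and Statements of Results}\label{sec:results}

Constants $C,\kappa>0$ may change from line to line. Unless stated otherwise, they depend only on $W,\nu,F,\ep$.

\subsection{The flux limiters}

For a bounded interval $I=(y,x)$, let $0<\delta_1(I)<\delta_2(I)<\cdots$ be the Dirichlet eigenvalues of $-\partial_{xx}+V$ on $I$. We write
\[
\delta(I)=\delta_1(I),\qquad \Lambda(I)=1-\delta(I),
\]
and abbreviate $\delta((y,x))$ to $\delta(y,x)$, with the same convention for other functions of intervals. The number $\Lambda(I)$ is the principal eigenvalue of the linearization of \eqref{eq:kpp} on $I$. Let $D_I(\lambda)=\psi(x)$, where
\begin{equation}\label{eq:ode}
\psi''+(1-V)\psi=\lambda\psi,\qquad\psi(y)=0,\quad\psi'(y)=1.
\end{equation}
By constancy of the Wronskian, $z\mapsto D_{(z,x)}(\lambda)$ is the solution of the same equation that vanishes at $x$ with slope $-1$. Hadamard's factorization gives
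\begin{equation}\label{eq:prod}
D_I(\lambda)=D_I(1)\prod_{j\ge1}\Big(1+\frac{\lambda-1}{\delta_j(I)}\Big).
\end{equation}
Set $f_0(I)=\log D_I(1)$, $f_1(I)=\sum_j\delta_j(I)^{-1}$ and $f_2(I)=\sum_j\delta_j(I)^{-2}$. By Lemma \ref{lem:lln}, the limits
\[
\mu=\lim_{r\to\infty}\frac{f_0(0,r)}r,\qquad m=\lim_{r\to\infty}\frac{f_1(0,r)}r
\]
exist almost surely and are deterministic.

\begin{definition}
The environment is \emph{patch-driven} if $m<\mu$. In this case we set
\[
v=\frac1\mu,\qquad b=\mu-m,\qquad\beta=\pi^2\nu^2b,\qquad K=\beta v^2 .
\]
\end{definition}

\begin{remark}
For $\lambda\ge1$, let $\mu(\lambda)=\lim r^{-1}\log D_{(0,r)}(\lambda)$ be the Lyapunov exponent. It is concave, and \eqref{eq:prod} with Lemma \ref{lem:lln} gives $\mu(1)=\mu$ and $\mu'(1+)=m$. The two velocities of the introduction are $v_0=\inf_{\lambda>1}\lambda/\mu(\lambda)$ and $v_c=1/\mu'(1+)$. Hence the velocity condition reads $m>\mu$, while patch-driven means $v_0=v<v_c$. Proposition \ref{prop:example} gives explicit patch-driven environments.
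\end{remark}

Define
\begin{equation}\label{eq:Theta}
\Theta(x,x')=\mu x+b\int_0^x\delta(z,x')\,dz\quad\text{for }0<x<x',\qquad\Theta(x,x')=0\quad\text{for }x\le0 .
\end{equation}
The following heuristic, which is not used in the proofs, explains this formula. The leading edge crosses a unit length in time $m$, and loses a factor $e^{-b}$ in doing so. A patch with flux limiter $\Lambda=1-\delta$ restores the loss in time $b/\Lambda$, so the total time is about $\mu+b\delta$. Since $u\le1$, growth cannot be stored for later use. The loss incurred at $z$ must therefore be restored by the best patch to the right of $z$.

\subsection{Main results}

For a large parameter $n$ we write
\[
L=\log n,\qquad\eta=L^{-4},\qquad B=nL^{-4}.
\]

\begin{Theorem}\label{thm:1}
Let the environment be patch-driven. Almost surely, the following statements hold for all large $n$.
\begin{itemize}
\item[\rm(a)] If $0\le x\le n/2$ and $t\ge\Theta(x-B,x)+CB$, then $u(t,x)>1-\ep$.
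\item[\rm(b)] Let $B\le x\le x'-B$, $x'\le n$, $\Lambda(0,x')+\eta\le\lambda\le1$, and $\lambda_x=\Lambda(x,x')+\eta$. Then, for $t\ge0$ and $z\in[x,x']$,
\[
u(t,z)\le e^{\lambda_x(t-\Theta(x,x')+CB\log L)}+e^{CB-\mu(x'-z)/2}\sup_{0\le s\le t}e^{\lambda(t-s)}u(s,x').
\]
\item[\rm(c)] If $1\le x'\le n$ and $t\ge0$, then $\sup_{z\ge x'}u(t,z)\le e^{t-\mu x'+B}$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:2}
Let the environment be patch-driven. Almost surely,
\begin{equation}\label{eq:pos}
X^\pm(t)=vt-\frac{Kt}{(\log t)^2}+2K\,Y^\pm(t)\,\frac{t\log\log t}{(\log t)^3},
\end{equation}
where $Y^-\le Y^+$, $\liminf_{t\to\infty}Y^-(t)=0$ and $\limsup_{t\to\infty}Y^+(t)=1$. Moreover,
\begin{equation}\label{eq:width}
\limsup_{t\to\infty}\frac{(\log t)^3}{t\log\log t}\big(X^+(t)-X^-(t)\big)=2K .
\end{equation}
\end{Theorem}

To describe the fluctuations, take a Poisson process on $\R^2$ with intensity $e^{-h}\,dr\,dh$. Let $M(s,t)$ be the largest height $h$ of a point with $s<r<t$.

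\begin{Theorem}\label{thm:3}
Let the environment be patch-driven, and let $\kappa_*$ be the constant of Lemma \ref{lem:gumbel}. As $n\to\infty$, in the sense of finite-dimensional distributions in $t>0$,
\[
\frac{(\log n)^3}{2Kn}\Big(X^\pm(nt)-vnt+\frac{Knt}{(\log(\kappa_*vn))^2}\Big)\ \Longrightarrow\ Z(t):=\int_0^tM(s,t)\,ds .
\]
The convergence holds jointly for the two signs, with the same limit.
\end{Theorem}

In particular, the width at a deterministic time $t$ is $o(t/(\log t)^3)$ in probability. The upper limit \eqref{eq:width} comes from the times at which an exceptionally long gap is colonized ahead of the front.

\subsection{The case of the velocity condition}

The next statement is a short consequence of estimates in \cite{DS,CDS}. We include it to complete the answer to \eqref{eq:question}, and prove it in Appendix \ref{app:vel}.

\begin{proposition}\label{prop:vel}
Let $F(s)=s(1-s)$ and $m>\mu$. Then $X^+(t)-X^-(t)=O(\log t)$ almost surely. The same holds for every medium and nonlinearity satisfying the assumptions of \cite{CDS}, including the velocity condition.
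\end{proposition}

\section{Applications and Explicit Formulas}\label{sec:app}

In this section we assume Theorem \ref{thm:1} and use the lemmas of Section \ref{sec:aux}. Let $\ell(I)$ be the length of the longest subinterval of $I$ without points of $\Pi$, and put
\[
h(I)=\frac{\pi\nu}{\sqrt{\delta(I)}}-L .
\]
By Lemmas \ref{lem:eig}(c) and \ref{lem:gaps}, almost surely for large $n$, every $I\subset[-n,n]$ with $|I|\ge B/2$ satisfies
\begin{equation}\label{eq:exp}
\begin{gathered}
h(I)=\nu\ell(I)-L+O(1)=O(\log L),\\
b\,\delta(I)=\beta L^{-2}-2\beta L^{-3}h(I)+O(L^{-4}\log^2L).
\end{gathered}
\end{equation}
We will often use that $\delta(I)$ decreases when $I$ is enlarged.

\subsection{Location of the front}

Set $\omega=nL^{-3/2}$, $\rho=nL^{-10/3}$ and
\[
\Theta^\pm(x)=\mu x+b\int_0^{x-2\omega}\delta(z,x\mp\omega)\,dz .
\]

\begin{corollary}\label{cor:loc}
Almost surely, for large $n$ and all $x\in[3\omega,n/2]$,
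\[
t\ge\Theta^+(x)+\rho\ \Longrightarrow\ X^-(t)\ge x,\qquad
t\le\Theta^-(x)-\rho\ \Longrightarrow\ X^+(t)\le x .
\]
\end{corollary}

\begin{proof}
If $0\le y\le x-\omega$, then $\Theta(y-B,y)\le\mu y+CnL^{-2}\le\mu x$. If $x-\omega\le y\le x$, then $\Theta(y-B,y)\le\Theta^+(x)+C\omega L^{-2}$. Since $\omega L^{-2}+B\log L=o(\rho)$, the first implication follows from Theorem \ref{thm:1}(a).

For the second, take $x'=x+\omega$ and $\lambda=1$. We have $t\le\mu x+CnL^{-2}\le\mu x'-\mu\omega/2$. By Theorem \ref{thm:1}(c), both $\sup_{z\ge x'}u(t,z)$ and the last term in Theorem \ref{thm:1}(b) tend to zero. The first term in (b) also tends to zero, because $\Theta^-(x)\le\Theta(x,x')$.
\end{proof}

\subsection{Almost sure asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put
\[
\tau(x,\theta)=x\big(\mu+\beta L^{-2}-2\beta\theta L^{-3}\log L\big),\qquad g=nL^{-3}\log L .
\]
For bounded $\theta$ and $t$ comparable to $n$, the solution of $\tau(x,\theta)=t$ is
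\begin{equation}\label{eq:invert}
x=vt-\frac{Kt}{(\log t)^2}+2K(\theta+o(1))\frac{t\log\log t}{(\log t)^3}.
\end{equation}
Fix a small $\gamma>0$. In this proof $C$ and $\kappa$ do not depend on $\gamma$.

\medskip\noindent{\bf Step 1: Bounds for all times.}
Given $t$, take $n=8vt$, and let $x\in[n/10,n/2]$. By Lemma \ref{lem:gaps}, $h(z,x\mp\omega)\le(1+\gamma)\log L+C$. Also $h(z,x\mp\omega)\ge-2\gamma\log L-C$, except for $z$ in a set of length at most $nL^{-\gamma}$, on which $h=O(\log L)$. Hence \eqref{eq:exp} gives
\[
\Theta^+(x)+\rho\le\tau(x,-3\gamma),\qquad\Theta^-(x)-\rho\ge\tau(x,1+2\gamma).
\]
Corollary \ref{cor:loc} and \eqref{eq:invert} yield $\liminf Y^-\ge-3\gamma$ and $\limsup Y^+\le1+2\gamma$.

\medskip\noindent{\bf Step 2: An exceptional gap is colonized early.}
Take $n$ and a gap $(p,q)$ as in Lemma \ref{lem:gaps}(c), and note that $q-p=O(L)$. Define $t_0,t_1,x$ by
\[
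t_0=\tau(p,1+2\gamma),\qquad t_1=\tau(p,1-2\gamma)=\tau(x,4\gamma).
\]
Then $0<t_1-t_0\le C\gamma g$ and $\kappa g\le p-x\le Cg$. For $z\le p$ we have $h(z,q)\ge(1-\gamma)\log L-C$. Therefore $\Theta(q-B,q)+CB\le t_1$, and Theorem \ref{thm:1}(a) gives $X^+(t_1)\ge p$.

\medskip\noindent{\bf Step 3: The point $x$ has not been reached at time $t_1$.}
Let $\lambda=\Lambda(0,p)+\eta$. Since $h(0,p)\le2\gamma\log L+C$, we have $\lambda\le\Lambda(p,p+\omega)+\eta\le1$. Apply Theorem \ref{thm:1}(b) on $[p,p+\omega]$, with the exponent $1$ in the last term, and estimate that term by Theorem \ref{thm:1}(c). Because $\Theta(p,p+\omega)\ge t_0+\kappa\gamma g$ and $t_0\le\mu(p+\omega)-\mu\omega/2$, we obtain
\[
u(s,p)\le e^{\lambda(s-t_0)}\qquad\text{for }s\le t_0 .
\]
As $u\le1$, it follows that $\sup_{s\le t_1}e^{\lambda(t_1-s)}u(s,p)\le e^{C\gamma g}$.

Now apply Theorem \ref{thm:1}(b) on $[x,p]$ with this $\lambda$. We have $\Theta(x,p)\ge\tau(x,2\gamma)-o(g)\ge t_1+\kappa\gamma g$, so
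\[
u(t_1,x)\le e^{-\kappa\gamma g/4}+e^{CB-\mu\kappa g/2+C\gamma g}.
\]
For small $\gamma$ the right side tends to zero. Hence $X^-(t_1)\le x$.

By \eqref{eq:invert}, Steps 2 and 3 give a sequence of times $t_1\to\infty$ along which $Y^+\ge1-2\gamma-o(1)$ and $Y^-\le4\gamma+o(1)$. We combine this with Step 1 and let $\gamma\to0$ along a sequence.
\end{proof}

\subsection{The limit process}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $N=vn$, $L_*=\log(\kappa_*N)$ and $H(I)=\pi\nu/\sqrt{\delta(I)}-L_*$. We first claim that
\begin{equation}\label{eq:HM}
H(Ns,Nt)\Longrightarrow M(s,t)\quad\text{jointly for finitely many pairs }s<t .
\end{equation}
For one pair this is Lemma \ref{lem:gumbel}. Consider a fixed partition $s_0<\dots<s_k$. Removing a length $a$ from both ends of each $(Ns_i,Ns_{i+1})$ makes the corresponding variables $H$ independent. It changes them by $o(1)$ in probability, since it decreases them and leaves their limit laws unchanged. Next, apply Lemma \ref{lem:eig}(b) with $R=L^3$ to a union of consecutive cells. With probability tending to one, the resulting interval $J$ contains no cut point, because all gaps within distance $2L^3$ of the cut points are shorter than $L/(2\nu)$. Thus $H$ of the union is the maximum of $H$ over its cells, up to $o(1)$. This proves \eqref{eq:HM}.

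Fix $t>0$ and $y\in\R$, and put $x_n=vnt-KntL_*^{-2}+2KnyL^{-3}$. We use Corollary \ref{cor:loc} with $n$ replaced by a fixed large multiple of $n$. Expanding $\delta$ as in \eqref{eq:exp}, but around $L_*$, gives
\begin{equation}\label{eq:Zn}
\Theta^\pm(x_n)-nt=2\beta NL^{-3}\big(y-Z_n^\pm+o(1)\big),\qquad
Z_n^\pm=\frac1N\int_0^{x_n-2\omega}H(z,x_n\mp\omega)\,dz .
\end{equation}
By \eqref{eq:tails}, $\E|\nu\ell(0,r)-\log r|\le C$ for $r\ge1$. So, for small $\sigma$, the part of $Z_n^\pm$ with $z>N(t-\sigma)$ has expected absolute value at most $C\sigma\log(1/\sigma)+o(1)$. On the remaining range, $H$ is monotone in both endpoints, and $x_n/N\to t$. We can therefore bound the integral above and below by Riemann sums with fixed endpoints. As $M$ is almost surely continuous at each fixed pair $s<t$, \eqref{eq:HM} gives $Z_n^\pm\Rightarrow Z(t)$, jointly in the signs and in finitely many $(t,y)$.

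Since $\rho=o(nL^{-3})$, Corollary \ref{cor:loc} and \eqref{eq:Zn} show that $X^-(nt)\ge x_n$ when $Z_n^+>y+o(1)$, and that $X^+(nt)\le x_n$ when $Z_n^-<y-o(1)$. The theorem follows.
\end{proof}

\subsection{Branching Brownian motion and examples}

Let particles diffuse with generator $\partial_{xx}$ and split in two at rate $1-V$. Start with one particle at the origin, and let $\mathcal M_t$ be the position of the rightmost particle.

\begin{corollary}
Let the environment be patch-driven. Under the joint law of the environment and the particles, Theorem \ref{thm:3} holds with $X^\pm(nt)$ replaced by $\mathcal M_{nt}$ and $Z(t)$ replaced by $\int_0^tM(0,s)\,ds$.
\end{corollary}

\begin{proof}
By McKean's formula \cite{McK}, the conditional probability of $\{\mathcal M_t\ge x\}$ given $V$ equals $u(t,x)$, where $u$ solves \eqref{eq:kpp} with $F(s)=s(1-s)$ in the reflected environment $z\mapsto V(x-z)$. The proof of Theorem \ref{thm:1} uses the randomness only through Lemma \ref{lem:lln} and \eqref{eq:exp}, applied to subintervals of $[0,n]$. These estimates hold on all of $[-n,n]$. Hence Corollary \ref{cor:loc} applies to all the reflected environments with $x\le n/2$ at once, and for each $\ep$. The functions $\Theta^\pm(x)$ become $\mu x+b\int_{2\omega}^x\delta(\pm\omega,z)\,dz$. The proof of Theorem \ref{thm:3} now applies without further change.
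\end{proof}

\begin{proposition}\label{prop:example}
If $w>1/2$, then the environment is patch-driven for all large $\nu$.
\end{proposition}

\begin{proof}
For fixed $r$, the quantities $f_0(0,r)$ and $f_1(0,r)$ are bounded and depend continuously on $V$. As $\nu\to\infty$, $V\to w$ uniformly on $(0,r)$, in probability. For $V\equiv w$ we have $f_0=\sqrt w\,r+O(1)$ and $f_1=r/(2\sqrt w)+O(1)$. The bound \eqref{eq:mean} is uniform in $\nu\ge1$, so $\mu\to\sqrt w$ and $m\to1/(2\sqrt w)$. The first limit is larger when $w>1/2$.
\end{proof}

\section{Preliminary Results}\label{sec:aux}

\subsection{The eigenvalue problem on an interval}

In this subsection the constants depend only on $W$.

\begin{lemma}\label{lem:eig}
Let $I=(y,x)$ with $|I|\ge1$.
\begin{itemize}
\item[\rm(a)] Let $0<\theta\le1$, $\lambda\in[0,1]$ and $\lambda\ge\Lambda(I)+\theta$. For $z\in I$,
\[
D_{(y,z)}(\lambda)D_{(z,x)}(\lambda)=G(z)D_I(\lambda),\qquad
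D_{(y,z)}(\lambda)+D_{(z,x)}(\lambda)\le C\theta^{-1}D_I(\lambda),
\]
where $0<G(z)\le3/\theta$, and $G(z)\ge1/3$ if $\operatorname{dist}(z,\partial I)\ge1$.
\item[\rm(b)] For $R>0$ there is an interval $J\subset I$ with $|J|\le2R$ and $\delta(J)\le\delta(I)+3R^{-2}$.
\item[\rm(c)] $\big|\pi/\sqrt{\delta(I)}-\ell(I)\big|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The form $\mathfrak a(\phi)=\int\phi'^2+(\lambda-1+V)\phi^2$ satisfies $\mathfrak a(\phi)\ge\theta\|\phi\|_2^2$ on $H^1_0(I)$. Hence $\|\phi\|_\infty^2\le\|\phi\|_{H^1}^2\le3\mathfrak a(\phi)/\theta$. The identity holds with the diagonal Green function $G(z)=\sup_\phi\phi(z)^2/\mathfrak a(\phi)$. This gives the upper bound on $G$, and a tent function gives the lower bound.

Next let $\phi(z)=D_{(z,x)}(\lambda)/D_I(\lambda)$ and $\zeta(z)=(1+y-z)_+$. Then $\phi-\zeta\in H_0^1(I)$, and
\[
\mathfrak a(\phi-\zeta)=-\mathfrak a(\zeta,\phi-\zeta)\le C\|\phi-\zeta\|_{H^1}.
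\]
So $\|\phi\|_\infty\le C/\theta$. The other term is symmetric.

(b) This is the usual localization formula. Let $\phi$ be the normalized principal eigenfunction, and let $\chi_z(s)=R^{-1/2}\cos(\pi(s-z)/2R)$ for $|s-z|<R$, extended by zero. Then $\int\|\chi_z\phi\|_2^2\,dz=1$, and the energies $\int(\chi_z\phi)'^2+V(\chi_z\phi)^2$ integrate in $z$ to $\delta(I)+\pi^2/(4R^2)$.

(c) If $\ell(I)>2a$, then $V$ vanishes on a subinterval of length $\ell(I)-2a$. Thus $\pi/\sqrt{\delta(I)}\ge\ell(I)-2a$. For the converse, cut $I$ at the points of $\Pi$. Let $(p,q)$ be one of the pieces and $k=\pi/(q-p+C_1)$, with $C_1$ large. It suffices to show that
\begin{equation}\label{eq:piece}
\int_p^q\phi'^2+V\phi^2\ge k^2\int_p^q\phi^2\qquad\text{for }\phi\in H_0^1(I).
\end{equation}
Choose $a_0\in(0,a]$ with $W\ge w/2$ on $[-a_0,a_0]$. At each end of the piece, either $\phi$ vanishes or $V\ge w/2$ within distance $a_0$. This gives \eqref{eq:piece} if $q-p\le2a_0$.

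Otherwise put $p'=p+a_0$ and $q'=q-a_0$. The integral of $\phi'^2+(V-k^2)\phi^2$ over the two end zones is at least $\kappa(\phi(p')^2+\phi(q')^2)$, with $\kappa$ independent of the large constant $C_1$. With $\sigma(z)=k\tan(k(z-\frac{p+q}2))$ we have
\[
\int_{p'}^{q'}\phi'^2-k^2\phi^2=\int_{p'}^{q'}(\phi'+\sigma\phi)^2-\sigma(q')\big(\phi(p')^2+\phi(q')^2\big).
\]
Finally, $\sigma(q')\le k\cot(kC_1/2)\le2/C_1\le\kappa$.
\end{proof}

\subsection{Almost sure properties of the environment}

The gaps of $\Pi$ are independent exponential variables. A union bound, and consideration of the first $\lfloor\nu r/2\rfloor$ gaps, give for large $r$
\begin{equation}\label{eq:tails}
\PP(\ell(0,r)>s)\le(1+\nu r)e^{-\nu s},\qquad
\PP(\ell(0,r)\le s)\le\exp(-\kappa re^{-\nu s})+e^{-\kappa r}.
\end{equation}

\begin{lemma}\label{lem:lln}
For $i=0,1,2$ there are constants $\bar f_i$ such that
\begin{equation}\label{eq:mean}
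|\E f_i(0,r)-\bar f_ir|\le C\log^4(2+r)\qquad\text{for }r\ge1,
\end{equation}
and $C$ can be chosen uniformly for $\nu\ge1$. Almost surely, for all large $n$,
\[
\big|f_i(I)-\bar f_i|I|\big|\le n^{0.9}\qquad\text{for all }I\subset[-n,n]\text{ with }|I|\ge1 .
\]
\end{lemma}

\begin{proof}
Split $I$ into two intervals $I_1,I_2$ of length at least $1$. We claim that
\begin{equation}\label{eq:add}
|f_i(I)-f_i(I_1)-f_i(I_2)|\le C(1+\ell(I))^4 .
\end{equation}
For $i=0$ this follows from Lemma \ref{lem:eig}(a),(c), with $\lambda=1$ and $\theta=\min\{1,\delta(I)\}$. For $i=1,2$, the eigenvalues before and after imposing a Dirichlet condition at one point interlace. The difference in \eqref{eq:add} is therefore at most $\delta(I)^{-i}$, and Lemma \ref{lem:eig}(c) applies. Since $|f_i(I)|\le C$ for $1\le|I|\le2$, we also obtain $|f_i(I)|\le C|I|(1+\ell(I))^4$.

Let $e(r)=\E f_i(0,r)$. By \eqref{eq:add} and \eqref{eq:tails}, $|e(r+r')-e(r)-e(r')|\le C\log^4(2+r+r')$. Repeated halving gives $|e(kr)-ke(r)|\le Ck\log^4(2+r)$ for $k\in\mathbb N$. Thus all limit points of $e(s)/s$ as $s\to\infty$ lie within $Cr^{-1}\log^4(2+r)$ of $e(r)/r$. This proves \eqref{eq:mean}. The bound is uniform for $\nu\ge1$ because $\ell$ decreases stochastically with $\nu$.

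Now let $n$ be a power of $2$, and cover $[-n,n]$ by blocks of length $\sqrt n$. The values of $f_i$ on the even blocks are independent, as are those on the odd blocks, and each has variance at most $CnL^8$. By Kolmogorov's inequality, all centered sums over consecutive blocks are $O(n^{0.8})$, except with probability $Cn^{-0.1}L^8$. This probability is summable along powers of $2$. By \eqref{eq:tails}, also $\ell(-n,n)\le CL$ eventually. The errors from \eqref{eq:mean}, from \eqref{eq:add}, and from the two incomplete blocks of $I$ are then $O(\sqrt nL^4)$. For general $n$, use the next power of $2$.
\end{proof}

\begin{lemma}\label{lem:gaps}
For each $\gamma>0$ the following statements hold almost surely.
\begin{itemize}
\item[\rm(a)] For all large $n$, $\nu\ell(-n,n)\le L+(1+\gamma)\log L$.
\item[\rm(b)] For all large $n$, every $I\subset[-n,n]$ with $|I|\ge nL^{-\gamma}$ has $\nu\ell(I)\ge L-2\gamma\log L$.
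\item[\rm(c)] If $\gamma<1/4$, there are arbitrarily large $n$ for which $\Pi$ has a gap $(p,q)$ with $n/9\le p\le n/4$,
\[
\nu(q-p)\ge L+(1-\gamma)\log L\qquad\text{and}\qquad\nu\ell(0,p)\le L+2\gamma\log L .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $n=2^k$, so that $L$ is proportional to $k$. By \eqref{eq:tails}, (a) fails with probability $O(L^{-1-\gamma})$, even if its right side is lowered by a constant. For (b), cover $[-n,n]$ by $O(L^\gamma)$ intervals of length $nL^{-\gamma}/4$. The probability that one of them violates the bound is $O(L^\gamma e^{-\kappa L^\gamma})$. Both probabilities are summable in $k$. The Borel-Cantelli lemma gives (a) and (b), including for the intermediate values of $n$.

The events $\{\nu\ell(n/8,n/4)\ge L+(1-\gamma)\log L\}$ are independent and have probability at least $\kappa L^{\gamma-1}$. Hence infinitely many occur. On the other hand, consider the event that two distinct gaps in $(0,n)$ have lengths at least $(L+(1-\gamma)\log L)/\nu$ and $(L+2\gamma\log L)/\nu$. It has probability $O(L^{-1-\gamma})$, so it occurs only finitely often. Together with (a), this proves (c).
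\end{proof}

\begin{lemma}\label{lem:det}
Almost surely, for large $n$, if $I\subset[-n,n]$, $|I|\ge B/2$ and $0\le d\le\delta(I)-\eta$, then
\[
\log D_I(1-d)\ge|I|\big(\mu-md-CL^{-4}\log L\big).
\]
\end{lemma}

\begin{proof}
Lemmas \ref{lem:eig}(c) and \ref{lem:gaps} give $\delta(I)\le CL^{-2}$. Therefore $d\le CL^{-2}$ and $d/\delta_j(I)\le1-\eta$ for all $j$. For $0\le s\le1-\eta$ we have $\log(1-s)\ge-s-Cs^2\log L$. By \eqref{eq:prod},
\[
\log D_I(1-d)\ge f_0(I)-df_1(I)-Cd^2f_2(I)\log L .
\]
Now apply Lemma \ref{lem:lln}, noting that $n^{0.9}=o(BL^{-4})$.
\end{proof}

\subsection{Local growth of solutions}

We use two standard facts, both uniform in the environment. The parabolic Harnack inequality gives
\begin{equation}\label{eq:harnack}
u(t+R,x')\ge e^{-CR}u(t,x)\qquad\text{for }t\ge1,\ R\ge1,\ |x-x'|\le R .
\end{equation}
Next, $u$ is a supersolution of $u_t=u_{xx}+(1-w)F(u)$. Small bumps grow exponentially under this equation, and then spread at a positive speed \cite{AW}. Hence, if $t\ge1$ and $u(t,x)\ge\theta>0$, then
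\begin{equation}\label{eq:hair}
u(t',x')>1-\ep\qquad\text{for all }t'\ge t+C\big(1+|x-x'|+\log(1/\theta)\big).
\end{equation}

\section{Proof of Main Results}\label{sec:proof}

It remains to prove Theorem \ref{thm:1}. We work on the event where the conclusions of Section \ref{sec:aux} hold, take $n$ large, and write $E=n^{0.9}$.

\subsection{Colonization of a distant patch}

\begin{lemma}\label{lem:step}
Let $y\ge0$, and suppose that $u(t,y)\ge1/2$ for all $t>T$. Let $J\subset(y+B,n/2)$ be an interval with $|J|\le2L^3$ and $\delta(J)\le CL^{-2}$, and let $y'\in J$. Then
\[
u(t,y')\ge1/2\qquad\text{for all }t\ge T+(y'-y)\big(\mu+b\,\delta(J)+CL^{-4}\big)+CE .
\]
\end{lemma}

\begin{proof}
{\bf Step 1: Reaching the patch.}
Let $x=y'+1$ and $\phi(z)=D_{(z,x)}(1)$. Then $\phi''=V\phi$, and $\phi$ is decreasing on $(y,x)$. By Lemma \ref{lem:lln},
\begin{equation}\label{eq:phi}
\Big|\log\frac{\phi(y)}{\phi(z)}-\mu(z-y)\Big|\le2E\qquad\text{for }y\le z\le y'.
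\end{equation}
Let $U$ solve the equation in \eqref{eq:kpp} on $(y,x)$ with zero initial data, $U(t,y)=e^{-9E}$ and $U(t,x)=0$. By comparison,
\begin{equation}\label{eq:U}
U(t,z)\le u(T+t,z),\qquad U(t,z)\le e^{t-9E}\phi(z)/\phi(y).
\end{equation}

Let $\xi_r$ be Brownian motion with generator $\partial_{xx}$, started at $y'$, and let $S_z$ be its hitting time of $z$. As in \cite{GF,CD}, we tilt its law. Let $Q$ be the probability measure with density
\[
\frac{\phi(y)}{\phi(y')}\exp\Big(-\int_0^{S_y}V(\xi_r)\,dr\Big)\chi_{\{S_y<S_x\}}.
\]
By the strong Markov property, $S_z$ has independent increments under $Q$ as $z$ decreases from $y'$ to $y$. Moreover,
\[
\E^Qe^{-\theta S_z}=\frac{D_{(y',x)}(1+\theta)}{D_{(z,x)}(1+\theta)}\cdot\frac{D_{(z,x)}(1)}{D_{(y',x)}(1)}.
\]
By \eqref{eq:prod}, $S_z$ has mean $f_1(z,x)-f_1(y',x)$ and variance $f_2(z,x)-f_2(y',x)\le Cn$. Lemma \ref{lem:lln} and Kolmogorov's inequality show that the event
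\[
A=\big\{|S_z-m(y'-z)|\le3E\text{ for all }z\in[y,y']\big\}
\]
has $Q(A)\ge1/2$.

Put $t_*=m(y'-y)+3E$, so that $S_y\le t_*$ on $A$. We check that the nonlinearity is negligible along the paths in $A$. Let $r\le S_y$ and $z=\min_{[0,r]}\xi$. Then $r\ge S_z$, so $t_*-r\le m(z-y)+6E$. Also $\phi(\xi_r)\le\phi(z)$. Using \eqref{eq:phi}, \eqref{eq:U} and $m<\mu$, we obtain
\[
U(t_*-r,\xi_r)\le e^{-E-b(z-y)}\le e^{-E}.
\]
Since $(1-V)F(U)/U\ge1-V-C_FU$, the Feynman-Kac formula gives
\[
U(t_*,y')\ge e^{-9E}\frac{\phi(y')}{\phi(y)}\,\E^Q\big[e^{S_y-C_Ft_*e^{-E}};A\big]\ge e^{-b(y'-y)-15E}.
\]

\medskip\noindent{\bf Step 2: Growth in the patch.}
By \eqref{eq:harnack}, $u\ge\theta_0:=e^{-b(y'-y)-16E}$ on $J$ at time $T+t_*+2L^3$. Let $\Phi$ be the principal Dirichlet eigenfunction on $J$, with maximum $1$. The function
\[
\theta_0e^{(\Lambda(J)-C_F\eta)s}\Phi(z)
\]
is a subsolution on $J$ for as long as its maximum is at most $\eta$. Hence $u$ reaches the level $\eta$ at some point of $J$ after an additional time of at most
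\[
\frac{b(y'-y)+16E}{1-\delta(J)-C_F\eta}\le b(y'-y)\big(1+\delta(J)+CL^{-4}\big)+CE .
\]
After a further time $O(L^3)$, \eqref{eq:hair} gives $u(t,y')\ge1/2$ for all later $t$. We add these times and use $m+b=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(a)]
Set $y_0=0$. Comparison with the heat equation gives $u(t,0)\ge1/2$ for all $t>0$. As long as $y_k\le x-2B$, use Lemma \ref{lem:eig}(b) to choose $J_k\subset(y_k+B,x)$ with
\[
|J_k|\le2L^3,\qquad\delta(J_k)\le\delta(y_k+B,x)+3L^{-6},
\]
and pick $y_{k+1}\in J_k$. Then $\delta(J_k)\le CL^{-2}$ by \eqref{eq:exp}, so Lemma \ref{lem:step} applies at each step. There are at most $L^4$ steps.

For $y_k\le z\le\min\{y_{k+1},x-2B\}$ we have $\delta(y_k+B,x)\le\delta(z+B,x)$. Hence, if there is at least one step,
\[
\sum_k(y_{k+1}-y_k)\,\delta(J_k)\le\int_0^{x-B}\delta(z,x)\,dz+CB .
\]
Since $L^4E=o(B)$, we have $u\ge1/2$ at the last point $y_k$ from time $\Theta(x-B,x)+CB$ on. This point lies within $2B$ of $x$, and \eqref{eq:hair} completes the proof.
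\end{proof}

\subsection{Supersolutions with decreasing flux limiters}

\begin{proof}[Proof of Theorem \ref{thm:1}(b)]
Fix $t$, and let $P=\sup_{0\le s\le t}e^{\lambda(t-s)}u(s,x')$. The function
\[
r(s,z)=Pe^{\lambda(s-t)}\frac{D_{(0,z)}(\lambda)}{D_{(0,x')}(\lambda)}
\]
solves the linearized equation and dominates $u$ at $z=x'$ for $s\le t$. We claim that
\begin{equation}\label{eq:r}
0\le r(t,z)\le Pe^{CB-\mu(x'-z)/2}.
\end{equation}
If $x'-z\le B$, this follows from the second estimate of Lemma \ref{lem:eig}(a). Otherwise, the identity in that lemma gives $r(t,z)\le3P/(\eta D_{(z,x')}(\lambda))$, and Lemma \ref{lem:det} applies.

The difference $\tilde u=u-r$ is a subsolution of the linearized equation on $[0,t]\times(0,x')$. It is at most $1$, and it is nonpositive at $s=0$ and at $z=x'$. Choose equally spaced points $0=y_0<\dots<y_N=x$, with spacing $B'\in[B/2,B]$, and put
\[
d_k=\delta(y_k,x')-\eta,\qquad\lambda_k=1-d_k .
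\]
By \eqref{eq:exp}, $0<d_k\le CL^{-2}$. The sequence $\lambda_k$ is nonincreasing, and $\lambda_N=\lambda_x$. We show by induction that
\begin{equation}\label{eq:ind}
\tilde u(s,y_k)\le\min\{1,e^{\lambda_k(s-t_k)}\}\qquad\text{for }0\le s\le t,
\end{equation}
where $t_0=0$ and $t_{k+1}=t_k+B'(\mu+b\,\delta(y_k,x'))-CBL^{-4}\log L$.

The case $k=0$ is clear. If \eqref{eq:ind} holds for $k$, the maximum principle on $(y_k,x')$ gives
\begin{equation}\label{eq:super}
\tilde u(s,z)\le e^{\lambda_k(s-t_k)}\frac{D_{(z,x')}(\lambda_k)}{D_{(y_k,x')}(\lambda_k)}\qquad\text{for }y_k\le z\le x'.
\end{equation}
At $z=y_{k+1}$, Lemmas \ref{lem:eig}(a) and \ref{lem:det} bound the quotient by
\[
\frac3{\eta D_{(y_k,y_{k+1})}(\lambda_k)}\le\exp\big(-B'(\mu-md_k)+CBL^{-4}\log L\big).
\]
Since $(\mu-md_k)/\lambda_k=\mu+bd_k/\lambda_k\ge\mu+bd_k$, we obtain $\tilde u(s,y_{k+1})\le e^{\lambda_k(s-t_{k+1})}$. We also have $\tilde u\le1$, and
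\[
\min\{1,e^{\lambda_k\sigma}\}\le\min\{1,e^{\lambda_{k+1}\sigma}\}\qquad\text{for all }\sigma\in\R .
\]
This proves \eqref{eq:ind} for $k+1$. It is here that the saturation $u\le1$ allows us to pass to the smaller flux limiter.

The function $\delta(\cdot,x')$ is nondecreasing, and is $O(L^{-2})$ on $[0,x]$. Comparing the sum that defines $t_N$ with the integral in \eqref{eq:Theta}, we get $t_N\ge\Theta(x,x')-CB\log L$. Finally, use \eqref{eq:super} with $k=N$, and bound the quotient by $C/\eta$ with Lemma \ref{lem:eig}(a). Adding \eqref{eq:r} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(c)]
Let $\chi''=V\chi$ on $(0,x')$ with $\chi(x')=1$ and $\chi'(x')=0$, and set $\chi=1$ on $[x',\infty)$. Then $e^t\chi(z)/\chi(0)$ is a supersolution on $(0,\infty)$, and it dominates $u$ on the parabolic boundary. The function $\psi(z)=D_{(0,z)}(1)$ is convex. Constancy of the Wronskian gives
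\[
\chi(0)=\psi'(x')\ge\psi(x')/x'\ge e^{\mu x'-E}/n\ge e^{\mu x'-B}.\qedhere
\]
\end{proof}

\appendix

\section{The limit law of the principal eigenvalue}

Results of the following type for one-dimensional random operators go back to Grenkova, Molchanov and Sudarev \cite{GMS}. We give a proof for our potential.

\begin{lemma}\label{lem:gumbel}
There is $\kappa_*=\kappa_*(W,\nu)>0$ such that, for all $y\in\R$,
\[
\PP\Big(\frac{\pi\nu}{\sqrt{\delta(0,r)}}-\log(\kappa_*r)\le y\Big)\to\exp(-e^{-y})\qquad\text{as }r\to\infty .
\]
\end{lemma}

\begin{proof}
Let $p_1<p_2<\cdots$ be the positive points of $\Pi$, and $\ell_j=p_{j+1}-p_j$. Fix an integer $R\ge2$. For $j>R$, let $V_j\le V$ be the potential generated by $p_{j-R+1},\dots,p_{j+R}$. Let $\delta_j^{\rm N}$ be the first Neumann eigenvalue of $-\partial_{xx}+V_j$ on $(p_{j-R+1},p_{j+R})$. When $\ell_j>2a$, let $\delta_j^{\rm D}$ be the first Dirichlet eigenvalue on $(p_{j-R+1}+a,p_{j+R}-a)$. On the latter interval $V_j=V$.

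\medskip\noindent{\bf Step 1: One long gap.}
Fix $*\in\{{\rm D},{\rm N}\}$. Let $\phi$ solve $\phi''=\tilde V\phi$ with the boundary condition $*$ at the right end, where $\tilde V$ is generated by $p_{j+1},\dots,p_{j+R}$. Put $A^{*,+}=-\phi/\phi'$, evaluated at $p_{j+1}-a$. We may take $\phi$ positive, nonincreasing and convex. If the right end lies to the left of $p_{j+1}$, then $A^{*,+}\le a$. Otherwise
\[
|\phi'(p_{j+1}-a)|\ge\tfrac12wa_0\,\phi(p_{j+1}),\qquad\phi(p_{j+1}-a)\le\phi(p_{j+1})+a|\phi'(p_{j+1}-a)| .
\]
In both cases $0\le A^{*,+}\le C$, uniformly in $R$. Define $A^{*,-}$ in the same way on the left, and set $\alpha_j^*=A^{*,-}+A^{*,+}-2a$. This variable depends only on the $2R-2$ neighboring gaps, and not on $\ell_j$.

Write $\delta_j^*=k^2$. On $(p_j+a,p_{j+1}-a)$ the eigenfunction is a sine of frequency $k$. Matching logarithmic derivatives gives
\[
k(\ell_j-2a)+\arctan(kA^{*,-}_k)+\arctan(kA_k^{*,+})=\pi .
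\]
Here $A_k^{*,\pm}$ are defined as above at energy $k^2$, and they tend to $A^{*,\pm}$ as $k\to0$. Hence, with the neighboring gaps fixed,
\begin{equation}\label{eq:eff}
\pi/\sqrt{\delta_j^*}=\ell_j+\alpha_j^*+o(1)\qquad\text{as }\ell_j\to\infty .
\end{equation}
As $R\to\infty$, the two functions $\phi$, normalized at $p_{j+1}-a$, converge to a bounded solution on a half-line. Such a solution is unique up to a factor, because a positive convex solution with positive slope is unbounded. Therefore $\E e^{\nu\alpha^{\rm D}}$ and $\E e^{\nu\alpha^{\rm N}}$ have a common positive limit, which we call $\kappa_*/\nu$.

\medskip\noindent{\bf Step 2: Bracketing.}
Call a gap in $(0,r)$ long if $\nu\ell_j\ge\log r-A$. For fixed $A$, the number of long gaps is tight. With probability tending to one, they are separated from each other and from the ends of $(0,r)$ by more than $2R+2$ points. Dirichlet-Neumann bracketing, with \eqref{eq:piece} on all remaining pieces, then gives
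\[
\max_{j\text{ long}}\frac\pi{\sqrt{\delta_j^{\rm D}}}\le\frac\pi{\sqrt{\delta(0,r)}}\le\max\Big\{\max_{j\text{ long}}\frac\pi{\sqrt{\delta^{\rm N}_j}},\ \frac{\log r-A}\nu+C\Big\}.
\]
The neighbors of a long gap are independent of its length, so \eqref{eq:eff} holds in probability for all long gaps.

The sequence $\nu(\ell_j+\alpha_j^*)$ is stationary and $2R$-dependent, and its tail equals $e^{-s}\E e^{\nu\alpha^*}$ for large $s$. Since $\alpha^*_j$ is bounded, two distinct terms both exceed $s$ with probability $O(e^{-2s})$. Watson's theorem \cite{Wat} states that the maximum of such a sequence has the same limit law as that of an independent sequence with the same marginal. There are $(1+o(1))\nu r$ gaps in $(0,r)$. Thus $\nu\max_j(\ell_j+\alpha_j^*)-\log(r\nu\E e^{\nu\alpha^*})$ converges to the standard Gumbel law. We conclude by letting $r\to\infty$, then $A\to\infty$, and then $R\to\infty$.
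\end{proof}

\section{Proof of Proposition \ref{prop:vel}}\label{app:vel}

Let $\bar u\ge u$ solve the linearized equation with the same initial data, and put $\bar X(t)=\sup\{x:\bar u(t,x)\ge\ep\}$. Under the velocity condition, the following facts hold almost surely. We state them in our normalization.
\begin{itemize}
\item[(i)] $\bar X(t)/t\to v_0$ and $\bar X(t)-X^+(t)=O(\log t)$; see \cite{DS}.
\item[(ii)] There are $\sigma,C>0$ such that, for large $t$, we have $\bar u(t,x+h)\le Ce^{-h/C}\bar u(t,x)$ whenever $0\le h\le\sqrt t$ and $x,x+h\in[(v_0-\sigma)t,(v_0+\sigma)t]$; see \cite[Lemma 3.1(b)]{CDS}.
\end{itemize}
Iterating (ii) with a fixed large step gives
\begin{equation}\label{eq:tail}
u(t,x)\le Ce^{-\kappa(x-\bar X(t))}
\end{equation}
for $\bar X(t)\le x\le(v_0+\sigma)t$. The bound is trivial for $x\le\bar X(t)$. For $x\ge(v_0+\sigma)t$, choose $\lambda>1$ with $\lambda/\mu(\lambda)<v_0+\sigma$. Let $\phi_\lambda$ be the decreasing solution of the equation in \eqref{eq:ode} with $\phi_\lambda(0)=1$, so that $\phi_\lambda(x)=e^{-(\mu(\lambda)+o(1))x}$. Then $u\le e^{\lambda t}\phi_\lambda(x)\le e^{-\kappa x}$ in this range. So \eqref{eq:tail} holds on $\R$ for $t\ge t_0$, with a random $t_0\ge2$.

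Comparison with $Ce^{(1+\kappa^2)s-\kappa(x-\bar X(t))}$, together with (i), now yields
\begin{equation}\label{eq:speed}
X^+(t+s)\le X^+(t)+C(s+\log t)\qquad\text{for }t\ge t_0,\ s\ge0,
\end{equation}
where $C$ may depend on the environment.

Let $t$ be large and $0\le x\le X^+(t)-C_1\log t$. Among the times $t,t-1,t-2,\dots$ that are at least $t_0$, let $s$ be the smallest with $X^+(s)\ge x$. If $s<t_0+1$, then $x$ is bounded, and \eqref{eq:hair} gives $u(t,x)>1-\ep$. Otherwise $X^+(s-1)<x$, and \eqref{eq:speed} gives
\[
0\le X^+(s)-x\le C\log t,\qquad C_1\log t\le X^+(t)-X^+(s-1)\le C(t-s+1+\log t).
\]
For large $C_1$, we can apply \eqref{eq:hair} from the point $(s,X^+(s))$, and again $u(t,x)>1-\ep$. Hence $X^-(t)\ge X^+(t)-C_1\log t$. \qed

\end{document}
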